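\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\title[Random planes and calibrations]
{Sums of random planes, calibrations and a sharp threshold for area minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FV}{FV}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We study the sum of $N$ independent uniformly distributed oriented $m$-planes
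through the origin of $\R^n$, with $m$ proportional to $n$. Up to a power of
$n$, this cone is calibrated exactly as long as
$N\leq \binom nm^{1/2}(2m/\pi)^{n-m}$. Beyond this threshold we compute the
limit of the least mass of a real current with the same boundary. It follows
that minimality over the reals cannot be tested on subfamilies, even of
exponential size.
\end{abstract}

\maketitle

\section{Introduction.}

The subject of this paper is the cone $C_N$ obtained by adding $N$ oriented
$m$-planes through the origin of $\R^n$, chosen independently and uniformly at
random. We ask for which $N$ it minimizes area. This is the generic case of a
basic problem on singularities of minimal surfaces: to decide which sums of
planes are area-minimizing.

That problem has a complete answer in two situations. For $m=2$, Morgan
\cite{Mo82} showed that the planes must be complex lines for one orthogonal
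complex structure on their span. For $N=2$, the answer is the angle criterion,
conjectured by Morgan and proved by Nance \cite{Na} and Lawlor \cite{La89}. For
$m\geq3$ and $N\geq3$ we know of no characterization; see \cite{Mo85,La92}.

Two methods give sufficient conditions. The first is to find a calibration with
constant coefficients \cite{HL,Mo85}. For random planes this is impossible as
soon as $N$ exceeds $D=\binom nm$. The second is Lawlor's method of vanishing
calibrations \cite{La91}, which surrounds each plane by a conical tube of angle
about $\pi/(2m)$ and requires these tubes to be disjoint. It cannot handle more
than $1/\sigma$ planes, where $\sigma$ is the fraction of the sphere covered by
one tube, and it does not apply at all when $n<2m$. In the other direction,
Manin \cite{Ma} found the order of the filling volume of $N$ random great
spheres as $N\to\infty$ in fixed dimension. His estimate shows that $C_N$
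eventually stops being minimizing, but does not say when.

We show that in high dimension the transition occurs at the \emph{product}
$D/\sigma$ of the two bounds above. Write $q=n-m$ and
\begin{equation}\label{defN}
N_*=\binom nm^{1/2}\left(\frac{2m}{\pi}\right)^{q}.
\end{equation}
This equals $D/\sigma$ up to a factor of order $n^{1/4}$. Let $Z_N$ be the
boundary of the part of $C_N$ in the unit ball, and let $\FV(Z_N)$ be the least
mass of a real normal current with boundary $Z_N$. The cone itself has mass
$N\kappa_m$ in the ball, where $\kappa_m$ is the volume of the unit ball of
$\R^m$. Our main result combines Theorems \ref{below} and \ref{above}:

\begin{theorem*}
Let $n\to\infty$ with $m/n$ bounded away from $0$ and $1$. The following hold
with probability tending to one.
\begin{itemize}
\item If $N\leq n^{-30}N_*$, then $C_N$ is calibrated. In particular it is
area-minimizing among integral currents and among real normal currents.
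\item If $N\geq n^{5}N_*$, then $\FV(Z_N)<N\kappa_m$, so that $C_N$ is not
calibrated.
\end{itemize}
\end{theorem*}

In $\R^{2m}$, for instance, the threshold is $(4m/\pi)^m$ up to a power of $m$.
Our second series of results, Theorem \ref{limit} and Corollary \ref{helly},
describes what happens past the threshold:

\begin{theorem*}
In the same regime:
\begin{itemize}
\item If $(N/N_*)^{1/q}\to\lambda\in[1,\infty)$, then in probability
$$\frac{\FV(Z_N)}{N\kappa_m}\longrightarrow\sin\frac{\pi}{2\lambda}.$$
\item There is $c>0$ such that, for $N=\lceil n^5N_*\rceil$ and with probability
tending to one, any $e^{cn}$ of the planes are simultaneously calibrated by a
constant form, although $\FV(Z_N)<N\kappa_m$.
\end{itemize}
\end{theorem*}

Let us be precise about the scope. We settle the problem for planes in random
position, a case that we have not seen treated before, and not for arbitrary
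configurations. Moreover, our competitors have real coefficients. By a theorem
of Federer \cite[\S5]{Fe}, the inequality $\FV(Z_N)<N\kappa_m$ means that some
integer multiple of $C_N$ fails to be minimizing among integral currents. We do
not prove this for $C_N$ with multiplicity one.

The calibration is a sum of Lawlor's vanishing calibrations, one for each plane.
Near the threshold a typical point lies in exponentially many tubes, but the
corresponding forms cancel because of their random orientations. A correction is
then needed to make the sum exact along every plane. Its linear algebra is that
of the first cousin principle of calibrated geometry, and it resembles the least
squares certificates of Cand\`es and Recht \cite{CR}. The probabilistic input is
the Jacobi law of the product of two random projections.

Part \ref{sec-angles} fixes the notation and collects estimates on angles
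between random planes. Part \ref{sec-below} constructs the calibration. Part
\ref{sec-above} constructs the competitors and computes the limit of the filling
volume.

\section{Angles between random planes.}\label{sec-angles}

\subsection{Notation.}

Throughout the paper we work under the following

\begin{assumption}\label{hypo}
A number $\delta\in(0,1/2]$ is fixed, $\delta n\leq m\leq(1-\delta)n$, and $n$
is large enough in terms of $\delta$.
\end{assumption}

The letters $c,C$ and the symbols $O(\cdot)$, $\asymp$ involve positive
constants depending only on $\delta$. An event holds \emph{with high
probability} if its probability tends to one as $n\to\infty$.

We identify $m$-forms and $m$-vectors by means of the Euclidean inner product of
$\Lambda^m\R^n$, whose norm is written $|\cdot|$. Let $G$ be the set of unit
simple $m$-vectors, with its invariant probability measure. The \emph{comass} of
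$\varphi$ is $\max_{\eta\in G}\ip\varphi\eta$. For $\xi\in G$, let $P_\xi$ be
the corresponding plane, $\pi_\xi$ the orthogonal projection onto it, and
$B_\xi$ its oriented unit disc. Let $\theta_\xi(x)\in[0,\pi/2]$ be the angle
between $x\neq0$ and $P_\xi$.

Let $\xi_1,\dots,\xi_N$ be independent and uniform in $G$; in subscripts we
write $i$ for $\xi_i$. Since minimality of a cone can be checked in the unit
ball, we set from now on
$$C_N=\sum_{i=1}^NB_i,\qquad Z_N=\partial C_N .$$
Almost surely $\Mass(C_N)=N\kappa_m$.

If $\alpha_1,\dots,\alpha_m\in[0,\pi/2]$ are the principal angles between
$P_\xi$ and $P_\eta$, put
$$d(\xi,\eta)^2=\sum_k\sin^2\alpha_k=m-\Tr(\pi_\xi\pi_\eta\pi_\xi)
=\tfrac12\Tr(\pi_\xi-\pi_\eta)^2 .$$
Then $d$ is a metric on unoriented planes. Two planes that share an
$(m-k)$-dimensional subspace are at distance at most $\sqrt k$, and
\begin{equation}\label{overlap}
|\ip\xi\eta|=\prod_k\cos\alpha_k\leq e^{-d(\xi,\eta)^2/2}.
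\end{equation}

\subsection{Two planes.}

Define $\ell>0$ by $(6\ell)^2=mq/(32n)$. Note that $\ell^2\asymp n$.

\begin{lemma}\label{separation}
If $N\leq n^{2n}$, then with high probability $d(\xi_i,\xi_j)\geq6\ell$ for all
$i\neq j$.
\end{lemma}

\begin{proof}
We use the representation of the product of two projections as a ratio of
Wishart matrices; see \cite[\S3.3]{Mu}, and \cite[Theorem 2.2]{Co} for the
complex case. Fix $\eta$ and let $P_\xi$ be the range of an $n\times m$ standard
Gaussian matrix $X$. Put
$$W=X^TX,\qquad W'=X^T(1-\pi_\eta)X,\qquad J=W^{-1/2}W'W^{-1/2}.$$
The matrix $XW^{-1/2}$ is a uniform orthonormal frame independent of $W$. Hence
$J$ is independent of $W$, and $\Tr J=d(\xi,\eta)^2$. Also
$\Tr W'\leq\|W\|\Tr J$, and $\Tr W'$ has the $\chi^2$ law with $mq$ degrees of
freedom. Since $\E\|X\|\leq2\sqrt n$ (see \cite[\S7.3]{Ve}), we have
$\|W\|\leq16n$ with probability at least $1/2$. Therefore
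$$\Prob\left(d(\xi,\eta)^2\leq\frac{mq}{32n}\right)
\leq2\,\Prob\left(\Tr W'\leq\frac{mq}2\right)\leq2e^{-mq/16}$$
by Chernoff's bound. There are at most $n^{4n}$ pairs, and $mq\asymp n^2$.
\end{proof}

\subsection{A plane and a point.}

Let $\sigma(\theta)=\Prob(\theta_\xi(x)\leq\theta)$. The value is the same
whether $\xi$ is uniform and $x$ is fixed, or $x$ is uniform on the sphere and
$\xi$ is fixed.

\begin{lemma}\label{tube}
There are numbers $K_n\asymp n^{-1/4}$ such that, uniformly in $\psi\in(0,2]$,
\begin{equation}\label{sigma}
N_*\,\sigma(\psi/m)=(1+O(n^{-1}))\,K_nD\,(2\psi/\pi)^q .
\end{equation}
Moreover, for all $x\neq0$, all $\theta$ and all $\eta\in G$,
\begin{equation}\label{variance}
\E\left[1_{\{\theta_\xi(x)\leq\theta\}}\ip\xi\eta^2\right]
\leq\frac{\sigma(\theta)}{\delta D}.
\end{equation}
\end{lemma}

\begin{proof}
The variable $\sin^2\theta_\xi(x)$ has the Beta law of parameters $(q/2,m/2)$.
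So the density of $\theta_\xi(x)$ is
$2\sin^{q-1}\theta\cos^{m-1}\theta/B(q/2,m/2)$. For $\theta\leq2/m$ this gives
$$\sigma(\theta)=(1+O(n^{-1}))\,\frac mn\,
\frac{\Gamma(n/2+1)}{\Gamma(m/2+1)\Gamma(q/2+1)}\,\theta^q .$$
By Stirling's formula the quotient of Gamma functions is
$\asymp n^{-1/4}D^{1/2}$, and \eqref{sigma} follows.

For \eqref{variance}, take $x$ to be the first coordinate vector. The positive
operator $\E[1_{\{\theta_\xi(x)\leq\theta\}}\xi\otimes\xi]$ has trace
$\sigma(\theta)$ and commutes with the signed permutations of the other
coordinates. It is therefore diagonal in the coordinate basis of
$\Lambda^m\R^n$. It is constant on the $mD/n$ basis vectors that contain $x$,
and on the $qD/n$ that do not. Its norm is thus at most
$\sigma(\theta)/(\delta D)$.
\end{proof}

\section{Calibrations below the threshold.}\label{sec-below}

\subsection{Homogeneous forms.}

Let $\Psi:\R^n\setminus\{0\}\to\Lambda^m\R^n$ be $C^1$ and homogeneous of degree
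zero. We associate with it the exact form
$$\widehat\Psi=\frac1m\,d(\iota_x\Psi)
=\Psi+\frac1m\sum_{k=1}^ndx_k\wedge\iota_x\partial_k\Psi .$$
Write $\eta=v_1\wedge\dots\wedge v_m$ with orthonormal $v_a$, and let
$\eta_a(x)$ be the same product with $v_a$ replaced by $x$. Then
\begin{equation}\label{hat}
\ip{\widehat\Psi(x)}\eta=\ip{\Psi(x)}\eta
+\frac1m\sum_{a=1}^m\ip{\partial_{v_a}\Psi(x)}{\eta_a(x)} .
\end{equation}
When $|x|=1$, the vector $\eta_a(x)$ is a multiple, of modulus at most one, of
an element of $G$ at distance at most one from $\eta$.

We say that $C_N$ is \emph{calibrated} if there is such a $\Psi$ for which
$\widehat\Psi$ has comass at most one everywhere and
$\ip{\widehat\Psi(x)}{\xi_j}=1$ for all $j$ and $x\in P_j\setminus\{0\}$. The
next lemma is the usual consequence.

\begin{lemma}\label{stokes}
If $\widehat\Psi$ has comass at most $M$ everywhere, then
$M\cdot\FV(Z_N)\geq C_N(\widehat\Psi)$.
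\end{lemma}

\begin{proof}
The form $\beta=\iota_x\Psi/m$ is Lipschitz on $\R^n$. Its mollifications
$\beta_\varepsilon$ have differentials of comass at most $M$, and these converge
to $\widehat\Psi$ away from the origin. If $\partial S=Z_N$, then
$M\cdot\Mass(S)\geq S(d\beta_\varepsilon)=C_N(d\beta_\varepsilon)$, which tends
to $C_N(\widehat\Psi)$.
\end{proof}

\subsection{One plane.}

For $\psi\leq2$, a \emph{profile of width $\psi$} is an even $C^1$ function
$F:\R\to[-1,1]$, vanishing outside $[-\psi/m,\psi/m]$, such that $|F'|\leq m$
and $F'$ is $m^3$-Lipschitz. Given a profile, put
$$f_\xi(x)=F(\tan\theta_\xi(x)),\qquad \omega_\xi=\widehat{f_\xi\,\xi}.$$
The function $f_\xi$ is $C^1$, and it vanishes when $\theta_\xi(x)>\psi/m$. On
the unit sphere, $|\nabla f_\xi|\leq2m$ and $\nabla f_\xi$ is $n^4$-Lipschitz.

Let $r=|\pi_\xi x|$, $s=|x-\pi_\xi x|$ and $z=s/r$. Write $\xi=dr\wedge\nu$ with
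$\nu$ the unit $(m-1)$-form tangent to the spheres of $P_\xi$. Then
$\iota_x\xi=r\nu$, and so
\begin{equation}\label{omega}
\omega_\xi=\left[\Big(F(z)-\frac zmF'(z)\Big)dr+\frac1mF'(z)\,ds\right]\wedge\nu .
\end{equation}
These are the vanishing calibrations of \cite{La91}. We need a version that is
both nearly as narrow as possible and quantitatively strict.

\begin{lemma}\label{oneplane}
There is a profile of width $\pi/2+O(n^{-1})$, with $F(0)=1$, such that for all
unit vectors $x$ and all $\xi,\eta\in G$,
\begin{equation}\label{strict}
\ip{\omega_\xi(x)}\eta\leq1-\frac{s^2+|\eta-\xi|^2}{32m}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_0=\pi/2-1/m$ and $u_1=u_0+2\tan(1/m)$. Define an even function $h$ by
$$h(u)=\cos u\ \text{ on }[0,u_0],\qquad
h(u)=\sin(1/m)\,\frac{(u_1-u)^2}{(u_1-u_0)^2}\ \text{ on }[u_0,u_1],$$
and $h=0$ beyond $u_1$. Then $h$ is $C^1$, $|h'|\leq1$ and $|h''|\leq m$ almost
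everywhere. Take $F(z)=h(u)$ with $u=(m-3)z$. By \eqref{omega},
$$|\omega_\xi|^2=\Big(h-\frac umh'\Big)^2+\Big(1-\frac3m\Big)^2h'^2 .$$
On $[0,u_0]$ we use $u\cos u\leq\sin u$ and $u^2\leq3$, and find
$$|\omega_\xi|^2\leq1-\Big(\frac4m-\frac{12}{m^2}\Big)\sin^2u
\leq1-\frac3m\sin^2u .$$
For $u\geq u_0$ we have
$|\omega_\xi|^2\leq9/m^2+(1-3/m)^2\leq1-3/m$. Thus, with $w=\min(u,1)$,
$$1-|\omega_\xi|^2\geq w^2/m .$$
Formula \eqref{omega} also gives $|\omega_\xi-\xi|\leq2w$, whence
$|\eta-\xi|^2\leq2|\omega_\xi-\eta|^2+8w^2$. Therefore
$$1-\ip{\omega_\xi}\eta=\frac{1-|\omega_\xi|^2}2+\frac{|\omega_\xi-\eta|^2}2
\geq\frac{w^2}{4m}+\frac{|\eta-\xi|^2}{32m}.$$
Since $w\geq s$, this proves \eqref{strict}.
\end{proof}

\subsection{Cancellation between the planes.}

Given a profile, set
$$\Psi_0=\sum_if_i\,\xi_i,\qquad \Psi_{0,j}=\sum_{i\neq j}f_i\,\xi_i,\qquad
\gamma=n^{-12}.$$

\begin{proposition}\label{cancel}
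Let $F$ be a profile of width $\psi$. Assume that $N\leq n^{2n}$ and
$N\sigma(\psi/m)\leq n^{-30}D$. Then with high probability the following holds.
For every $j$, all unit vectors $x,v$, and every $\eta\in G$ such that
$d(\eta,\xi_i)\geq2\ell$ for all $i\neq j$,
\begin{equation}\label{small}
|\ip{\Psi_{0,j}(x)}\eta|\leq2\gamma,\qquad
|\ip{\partial_v\Psi_{0,j}(x)}\eta|\leq2\gamma .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ be equal to $0$ on $[0,\ell]$, equal to $1$ on $[2\ell,\infty)$, and
affine in between. Consider
$$S(x,v,\eta)=\sum_{i=1}^N\chi(d(\xi_i,\eta))\,\partial_vf_i(x)\,\ip{\xi_i}\eta .$$
For fixed $(x,v,\eta)$ the summands are independent, and they are centered
because they are odd in $\xi_i$. By \eqref{overlap} they are bounded by
$2me^{-\ell^2/2}$. By \eqref{variance} the sum of their variances is at most
$$4m^2\,\frac{N\sigma(\psi/m)}{\delta D}\leq Cn^{-28}.$$
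Bernstein's inequality \cite[\S2.8]{Ve} gives
$\Prob(|S|>\gamma/2)\leq2e^{-cn^4}$.

Write $\eta=U\eta_0$ with $\eta_0$ fixed and $U\in O(n)$, and give $O(n)$ the
operator norm. Each summand is $n^5$-Lipschitz in each of $x$, $v$ and $U$. A
net of mesh $n^{-3n}$ in these variables has $e^{O(n^3\log n)}$ points, and
passing to the net changes $S$ by less than $\gamma/2$. Hence, with high
probability, $|S|\leq\gamma$ everywhere.

For $\eta$ as in the statement, $S$ differs from
$\ip{\partial_v\Psi_{0,j}(x)}\eta$ only by its $j$-th summand, which is at most
$\gamma$ in absolute value. This is the second inequality. The first is proved
in the same way, with $f_i$ in place of $\partial_vf_i$.
\end{proof}

We shall use the proposition together with Lemma \ref{separation}, as follows.
Given $\eta\in G$, call $j$ a \emph{nearest index} if it minimizes
$d(\eta,\xi_j)$. Then $d(\eta,\xi_i)\geq3\ell$ for $i\neq j$. Consequently
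\begin{equation}\label{nearest}
\text{\eqref{small} holds for every $\eta'\in G$ with }d(\eta',\eta)\leq3 .
\end{equation}

\subsection{The correction.}

The form $\widehat\Psi_0$ is only approximately a calibration. For $\xi\in G$
let
$$T_\xi=\Lambda^mP_\xi\oplus\big(\Lambda^{m-1}P_\xi\wedge P_\xi^\perp\big),$$
and let $\Pi_\xi$ be the orthogonal projection onto $T_\xi$. This space has an
orthonormal basis of $1+mq\leq n^2$ elements of $G$, all at distance at most one
from $\xi$. If $d(\xi_j,\xi_k)\geq6\ell$, then \eqref{overlap} applied to these
bases gives
\begin{equation}\label{gram}
\|\Pi_j\Pi_k\|\leq n^2e^{-8\ell^2}.
\end{equation}
An error orthogonal to $T_\xi$ is of second order, in the following sense.

\begin{lemma}\label{taylor}
Let $\xi,\eta\in G$ with $t=|\eta-\xi|\leq1/2$. There is an orthonormal basis
$v_1,\dots,v_m$ of $P_\eta$ with the following property. Let $x$ be a unit
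vector at distance $s$ from $P_\xi$. Let $\Theta_0,\dots,\Theta_m$ be orthogonal
to $T_\xi$, and assume that $|\ip{\Theta_a}{\eta'}|\leq\varepsilon$ for all $a$
and all $\eta'\in G$ with $d(\eta',\eta)\leq3$. Then
$$\Big|\ip{\Theta_0}\eta+\frac1m\sum_{a=1}^m\ip{\Theta_a}{\eta_a(x)}\Big|
\leq7m\varepsilon\,(s^2+t^2).$$
\end{lemma}

\begin{proof}
Choose principal vectors, so that $\xi=\eta(0)$ and $\eta=\eta(1)$, where
$$\eta(\tau)=v_1(\tau)\wedge\dots\wedge v_m(\tau),\qquad
v_k(\tau)=\cos(\tau\alpha_k)e_k+\sin(\tau\alpha_k)g_k .$$
Here the $e_k\in P_\xi$ are orthonormal, and so are the $g_k\in P_\xi^\perp$
with $\alpha_k\neq0$. We take $v_k=v_k(1)$. Since $\ip\xi\eta=1-t^2/2$,
inequality \eqref{overlap} gives $d(\xi,\eta)^2\leq2t^2\leq1$. Hence
$\sum\alpha_k^2\leq5t^2$, and $A=\sum\alpha_k$ is at most $\sqrt{5m}\,t$. Put
$$b(\tau)=\ip{\Theta_0}{\eta(\tau)}
+\frac1m\sum_a\ip{\Theta_a}{\eta(\tau)_a(x)} .$$

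Both $\xi$ and $\xi_a(x)$ belong to $T_\xi$, so $b(0)=0$. In $b'(0)$, split $x$
into its components along $P_\xi$ and $P_\xi^\perp$. All the products that have
at most one factor in $P_\xi^\perp$ contribute zero. The remaining ones contain
the normal component of $x$ and one $g_k$, and span planes within $\sqrt2$ of
$P_\xi$. Thus $|b'(0)|\leq\varepsilon sA$.

Finally, the second derivative of $\eta(\tau)$, or of $\eta(\tau)_a(x)$, is a
sum of products of unit vectors with coefficients $\pm\alpha_k\alpha_l$. Each
product shares at least $m-3$ factors with $\eta(\tau)$, and
$d(\eta(\tau),\eta)\leq1$. So $|b''|\leq2\varepsilon A^2$, and
$|b(1)|\leq\varepsilon(sA+A^2)\leq7m\varepsilon(s^2+t^2)$.
\end{proof}

\begin{theorem}\label{below}
If $N\leq n^{-30}N_*$, then with high probability $C_N$ is calibrated. In
particular $\FV(Z_N)=N\kappa_m$.
\end{theorem}

\begin{proof}
Take the profile of Lemma \ref{oneplane}. Its width satisfies
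$(2\psi/\pi)^q\leq C$, so by \eqref{sigma} Proposition \ref{cancel} applies. We
work on the events of that proposition and of Lemma \ref{separation}. All the
functions below are homogeneous of degree zero, and all estimates are stated for
unit vectors $x$ and $v$.

\emph{Step 1: thin tubes overlap little.} Let $\theta_0=n^{-2}$. By
\eqref{sigma} and $D\leq2^n$ we have $N\sigma(2\theta_0)\leq1$. So the
probability that a given point makes an angle at most $2\theta_0$ with $n^2$ of
the planes is at most $1/(n^2)!$. The sphere has a $\theta_0$-net of at most
$(10n^2)^n$ points. Hence, with high probability, every $x$ satisfies
$\theta_j(x)\leq\theta_0$ for at most $n^2$ indices $j$.

Choose smooth functions $\zeta_j$ of $\theta_j$, with values in $[0,1]$ and
$|\nabla\zeta_j|\leq3n^2$, that equal $1$ for $\theta_j\leq\theta_0/2$ and $0$
for $\theta_j\geq\theta_0$.

\emph{Step 2: a linear system.} Let $a_j(x)=\Pi_j\Psi_{0,j}(x)$. Applying
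\eqref{small} to the basis of $T_j$ gives $|a_j|,|\partial_va_j|\leq2n\gamma$.
We look for $c_j(x)\in T_j$ such that
\begin{equation}\label{system}
c_j+\sum_{k\neq j}\zeta_k\,\Pi_jc_k=a_j,\qquad j=1,\dots,N .
\end{equation}
Write this as $(1+L(x))c=a$ on $\bigoplus_jT_j$, with the norm $\max_j|c_j|$. By
Step 1 and \eqref{gram}, $\|L\|\leq1/2$ and $\|\partial_vL\|\leq1$. So there is
a unique solution, it is $C^1$ in $x$, and
$$|c_j|\leq4n\gamma,\qquad|\partial_vc_j|\leq12n\gamma .$$
Put
$$\Xi=\sum_j\zeta_jc_j,\qquad\Psi=\Psi_0-\Xi,\qquad\Psi_j=\Psi-f_j\xi_j .$$
By Step 1 again, $|\Xi|\leq4n^3\gamma$ and $|\partial_v\Xi|\leq24n^5\gamma$. By
\eqref{system}, $\Pi_j\Psi_j=(1-\zeta_j)c_j$. Therefore
\begin{equation}\label{orth}
\Pi_j\Psi_j=0\quad\text{and}\quad\Pi_j\partial_v\Psi_j=0
\qquad\text{where }\theta_j<\theta_0/2 .
\end{equation}

\emph{Step 3: the comass.} Fix $x$ and $\eta\in G$, and let $j$ be a nearest
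index. Let $s$ be the distance from $x$ to $P_j$, let $t=|\eta-\xi_j|$, and put
$\varepsilon=n^{-6}$. We have $\widehat\Psi=\omega_j+\widehat\Psi_j$ and
$\Psi_j=\Psi_{0,j}-\Xi$. By \eqref{nearest} and the bounds on $\Xi$,
\begin{equation}\label{eps}
|\ip{\Psi_j(x)}{\eta'}|\leq\varepsilon,\qquad
|\ip{\partial_v\Psi_j(x)}{\eta'}|\leq\varepsilon
\qquad\text{if }d(\eta',\eta)\leq3 .
\end{equation}
By \eqref{hat}, it follows that $|\ip{\widehat\Psi_j(x)}\eta|\leq2\varepsilon$.
If $s^2+t^2\geq64m\varepsilon$, then \eqref{strict} gives
$\ip{\widehat\Psi(x)}\eta\leq1$.

Otherwise $s,t\leq8n^{-5/2}$, so that $\theta_j(x)<\theta_0/2$. By \eqref{orth}
and \eqref{eps}, Lemma \ref{taylor} applies to $\Theta_0=\Psi_j(x)$ and
$\Theta_a=\partial_{v_a}\Psi_j(x)$. It yields
$$|\ip{\widehat\Psi_j(x)}\eta|\leq7m\varepsilon(s^2+t^2)\leq\frac{s^2+t^2}{32m},$$
and \eqref{strict} again gives $\ip{\widehat\Psi(x)}\eta\leq1$.

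When $x\in P_j$ and $\eta=\xi_j$, the last display shows that
$\ip{\widehat\Psi_j(x)}{\xi_j}=0$, while $\omega_j(x)=\xi_j$. So $\widehat\Psi$
calibrates $C_N$, and Lemma \ref{stokes} gives $\FV(Z_N)=N\kappa_m$.
\end{proof}

\begin{remark}
For $N>D$ the calibration must be discontinuous at the origin. Otherwise its
value there would be a constant form $\varphi$ with $\ip\varphi{\xi_i}=1$ for
all $i$. But a nonconstant real analytic function on $G$ takes a given value
with probability zero. So $\xi_1,\dots,\xi_D$ are almost surely linearly
independent, they determine $\varphi$, and then
$\ip\varphi{\xi_{D+1}}\neq1$ almost surely.
\end{remark}

\section{Fillings above the threshold.}\label{sec-above}

\subsection{The competitor.}

We bend each disc away from its plane, in all normal directions at once. The
inner parts of the bent discs become diffuse currents, which cancel.

\begin{proposition}\label{competitor}
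Let $2/m\leq\psi<\pi/2$. There is a random variable $Y\geq0$ such that
$$\FV(Z_N)\leq\kappa_m(N\sin\psi+Y),\qquad
\E Y\leq C\sqrt{\frac{DN}{\sigma(\psi/m)}}\,.$$
\end{proposition}

\begin{proof}
Let $I$ be the interval $[(\psi-1/m)/m,\ \psi/m]$ and let
$\sigma_1=\Prob(\theta_\xi(x)\in I)$. Since
$(1-1/(m\psi))^q\leq e^{-\delta/2}$, formula \eqref{sigma} gives
$\sigma_1\geq c\,\sigma(\psi/m)$.

Fix $\xi\in G$, a unit vector $y\perp P_\xi$ and $\theta\in I$. A curve $\Gamma$
in the first quadrant of $\mathbb C$ generates the surface
$$\{(\operatorname{Re}w)\,v+(\operatorname{Im}w)\,y:\ w\in\Gamma,\ v\in P_\xi,\ |v|=1\},$$
whose area is
\begin{equation}\label{area}
m\kappa_m\int_\Gamma(\operatorname{Re}w)^{m-1}|dw|
\leq\kappa_m\int_\Gamma|d(w^m)| .
\end{equation}
Let $w_1=\cos(m\theta)^{1/m}e^{i\theta}$. We take for $\Gamma$ the segment from
$0$ to $w_1$, followed by the arc from $w_1$ to $1$ along which $w^m$ moves on a
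straight line. The resulting surface is a Lipschitz image of $B_\xi$ with the
same boundary. Write it as $S'+S''$, where $S'$ comes from the segment and $S''$
from the arc. Since $|1-w_1^m|=\sin(m\theta)$, inequality \eqref{area} gives
$\Mass(S'')\leq\kappa_m\sin\psi$.

Now average over $(y,\theta)$, chosen so that $x=v\cos\theta+y\sin\theta$, with
$v$ uniform, is a uniform point of the unit sphere conditioned on
$\theta_\xi(x)\in I$. We obtain currents $S'_\xi$ and $S''_\xi$ with
$$\partial(S'_\xi+S''_\xi)=\partial B_\xi,\qquad
\Mass(S''_\xi)\leq\kappa_m\sin\psi .$$
The cone $S'$ has area element $(\rho\cos\theta)^{m-1}d\rho\,dv$. Hence, if $dx$
denotes the uniform probability measure on the sphere,
$$S'_\xi(\varphi)=m\kappa_m\int_0^1\!\int_{S^{n-1}}
\ip{\varphi(\rho x)}{V_\xi(\rho,x)}\,dx\,\rho^{m-1}d\rho ,$$
where the $m$-vector field $V_\xi$ satisfies
$$|V_\xi(\rho,x)|\leq\sigma_1^{-1}1_{\{\theta_\xi(x)\in I\}},\qquad
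V_{-\xi}=-V_\xi .$$
For fixed $(\rho,x)$, the vectors $V_i(\rho,x)$ are thus independent and
centered, and $\E|\sum_iV_i|^2\leq N/\sigma_1$. The mass norm of an $m$-vector
is at most the sum of the absolute values of its coordinates, hence at most
$\sqrt D$ times its Euclidean norm. So $Y=\Mass(\sum_iS'_i)/\kappa_m$ satisfies
$\E Y\leq\sqrt{DN/\sigma_1}$. The current $\sum_i(S'_i+S''_i)$ is the required
filling.
\end{proof}

\begin{theorem}\label{above}
If $N\geq n^5N_*$, then with high probability $\FV(Z_N)<N\kappa_m$.
\end{theorem}

\begin{proof}
Take $\psi=\pi/2-1/m$, so that $\sin\psi\leq1-1/(3m^2)$. By \eqref{sigma},
$\E Y\leq Cn^{1/8}\sqrt{NN_*}$. Markov's inequality gives
$$\Prob\left(Y\geq\frac N{3m^2}\right)\leq Cn^{17/8}\sqrt{N_*/N}\leq Cn^{-3/8}.
\qedhere$$
\end{proof}

\subsection{The limit of the filling volume.}

\begin{theorem}\label{limit}
If $(N/N_*)^{1/q}\to\lambda\in[1,\infty)$, then $\FV(Z_N)/(N\kappa_m)$ converges
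in probability to $\sin(\pi/(2\lambda))$.
\end{theorem}

\begin{proof}
By \eqref{sigma}, for fixed $\psi$ the ratio $N\sigma(\psi/m)/D$ is
exponentially large if $\psi>\pi/(2\lambda)$, and exponentially small if
$\psi<\pi/(2\lambda)$.

The upper bound is trivial for $\lambda=1$. For $\lambda>1$, apply Proposition
\ref{competitor} with any fixed $\psi\in(\pi/(2\lambda),\pi/2)$. Then
$\E Y/N\to0$, and it remains to let $\psi$ decrease to $\pi/(2\lambda)$.

For the lower bound, fix $0<\psi'<\psi<\pi/(2\lambda)$. Let $h$ be an even
mollification of the function equal to $\sin(\psi'-|u|)$ on $[-\psi',\psi']$ and
to zero elsewhere. We may arrange that $h$ is supported in $[-\psi,\psi]$ and
that $h(0)$ is as close to $\sin\psi'$ as we wish. By convexity of the disc,
$h^2+h'^2\leq1$. For large $n$, $F(z)=h(mz)$ is a profile of width $\psi$, and
\eqref{omega} gives $|\omega_\xi|\leq1+2/m$.

Proposition \ref{cancel} and Lemma \ref{separation} apply. If $j$ is a nearest
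index to $\eta$, then by \eqref{hat} and \eqref{nearest},
$$|\ip{\widehat\Psi_0(x)-\omega_j(x)}\eta|\leq4\gamma .$$
So $\widehat\Psi_0$ has comass at most $1+2/m+4\gamma$, and
$\ip{\widehat\Psi_0}{\xi_j}\geq h(0)-4\gamma$ on $P_j$. Lemma \ref{stokes} gives
$\FV(Z_N)\geq N\kappa_m(h(0)-o(1))$ with high probability. Now let $\psi'$
increase to $\pi/(2\lambda)$.
\end{proof}

\subsection{Subfamilies.}

\begin{corollary}\label{helly}
Let $N=\lceil n^5N_*\rceil$. With high probability $\FV(Z_N)<N\kappa_m$, while
any subfamily of at most $e^{\ell^2}$ of the planes is calibrated by a form with
constant coefficients.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{above}. For the second we only use Lemma
\ref{separation}. Let the indices run over a subfamily of size
$K\leq e^{\ell^2}$. By \eqref{gram}, the system \eqref{system} with all
$\zeta_k=1$ and $a_j=\sum_{k\neq j}\Pi_j\xi_k$ has a solution with
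$|c_j|\leq2Kn^2e^{-8\ell^2}$. The constant form $\varphi=\sum_k(\xi_k-c_k)$
satisfies $\Pi_j\varphi=\xi_j$ for every $j$; in particular
$\ip\varphi{\xi_j}=1$.

Let $\eta\in G$, let $j$ be a nearest index in the subfamily, and let
$t=|\eta-\xi_j|$. If $d(\eta',\eta)\leq3$, then by \eqref{overlap},
$$|\ip{\varphi-\xi_j}{\eta'}|\leq Ke^{-2\ell^2}+2K^2n^2e^{-8\ell^2}\leq n^{-6}.$$
Recall that $\ip{\xi_j}\eta=1-t^2/2$. If $t>1/2$, it follows at once that
$\ip\varphi\eta\leq1$. If $t\leq1/2$, apply Lemma \ref{taylor} with
$\Theta_0=\varphi-\xi_j$, the other $\Theta_a$ equal to zero, and $s=0$. It
gives $|\ip{\varphi-\xi_j}\eta|\leq7mn^{-6}t^2\leq t^2/2$. So $\varphi$ has
comass one.
\end{proof}

\section{Concluding remarks.}

\subsection{The shape of the threshold.}

The two factors in $D/\sigma$ have separate origins. By Proposition
\ref{competitor}, a disc can be bent through any angle smaller than $\pi/(2m)$
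with an outer part of area less than that of the disc. A calibration of the disc
is therefore felt throughout a tube of that angle. On the other hand, the space
$\Lambda^m\R^n$ has room for about $D$ tubes through each point. We made no
effort to optimize the exponents $30$ and $5$, and the true width of the
transition is not known to us.

\subsection{Remaining questions.}

The main question left open concerns integral currents with multiplicity one.
Theorem \ref{below} shows that their threshold is at least $n^{-30}N_*$. The
averaging in Proposition \ref{competitor} has no integral counterpart, so this
threshold might be much larger.

It would also be natural to drop Assumption \ref{hypo}. When $m$ or $q$ is
fixed, Lemma \ref{separation} is no longer available, and a few exceptional
planes may destroy minimality before the collective cancellation does.

\end{document}
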